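\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sh}{\mathrm{sh}}

\begin{document}

\title{Elementary twists and the Grothendieck--Serre problem for gerbes and homogeneous spaces}
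\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an analogue of the Grothendieck--Serre conjecture for non-abelian $H^2$ over semi-local Pr\"ufer domains, in particular over valuation rings of any rank. A gerbe with connected reductive automorphism groups which is neutral over the fraction field is neutral over the ring, provided that the order of the Weyl group is invertible. Over Dedekind domains with perfect residue fields this proviso is not needed. The rings are not assumed to be henselian. As a consequence, over an integral Noetherian scheme of any dimension on which that order is invertible, a homogeneous space of $\GL_n$ with reductive stabilizers and a rational section acquires Zariski-local sections after a blow-up. The proof moves the generic object by twists along maximal tori, chosen so that they can be both lifted and approximated.
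\end{abstract}

\section{Main results}\label{Intro}

All reductive group schemes in this paper have connected fibres, as in \cite[Exp.~XIX]{SGA3}. A \emph{reductive gerbe} over a scheme $S$ is an fppf gerbe $\cG$ over $S$ such that $\Aut(e)$ is a reductive group scheme for every object $e$. It is a smooth algebraic stack of finite presentation, and \'etale locally on $S$ it is a classifying stack. It is \emph{neutral} if it has an object over $S$. For connected $S$ we write $w(\cG)$ for the common order of the Weyl groups of the groups $\Aut(e)$. The basic example is $\cG=[X/G]$, where $X$ is a \emph{homogeneous space with reductive stabilizers} under a reductive $S$-group scheme $G$. By this we mean a $G$-scheme which is \'etale locally of the form $G/H$ with $H$ reductive.

According to the conjecture of Grothendieck and Serre, a principal $G$-bundle over a regular local ring has a section as soon as it has a rational section. This is known for rings containing a field \cite{FP,Pan}, with nice triples \cite{Pan1} as the geometric input, and for all unramified regular local rings \cite{Liu}. The same statement holds over semi-local Dedekind domains \cite{Nis,Guo1}, over valuation rings \cite{Guo2} and over semi-local Pr\"ufer domains \cite[App.~A]{GL}.

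One would like to replace principal bundles by other homogeneous spaces. For smooth quadrics this is done in \cite{Tur} when $2$ is invertible. For general stabilizers, the results known to us produce a point over a residue field, and hence over a henselian ring: see Florence \cite{Flo}, and the valuative criteria of \cite{BV} and \cite{BIS}. Here we construct points over the ring itself. Recall that a domain is \emph{Pr\"ufer} if its local rings are valuation rings.

\begin{thm}\label{Main}
Let $R$ be a semi-local Pr\"ufer domain with fraction field $K$, and let $\cG$ be a reductive gerbe over $R$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $w(\cG)$ is invertible in $R$ (for instance, $R$ contains $\mathbb Q$);
\item[\rm(b)] $R$ is Dedekind and its residue fields at the maximal ideals are perfect.
\end{itemize}
If $\cG$ is neutral over $K$, then it is neutral over $R$.
\end{thm}

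\begin{thm}\label{Homog}
Let $R$ and $K$ be as above, and let $G$ be one of $\GL_n$, $\mathrm{SL}_n$, $\mathrm{Sp}_{2n}$, or $\GL_1(A)$ with $A$ an Azumaya $R$-algebra. Let $X$ be a homogeneous space of $G$ over $R$ with reductive stabilizers, and suppose that {\rm(a)} or {\rm(b)} holds for $[X/G]$. If $X(K)\neq\emptyset$, then $X(R)\neq\emptyset$.
\end{thm}

The space $X$ is not assumed to be constant. Since valuations of any rank are allowed, we also obtain a result over bases of any dimension, including ramified ones.

\begin{thm}\label{Blowup}
Let $S$ be an integral Noetherian scheme and $\cG$ a reductive gerbe over $S$ with $w(\cG)$ invertible on $S$. Suppose that $\cG$ is neutral at the generic point.
\begin{itemize}
\item[\rm(i)] There is a blow-up $S'\to S$ in a non-zero ideal such that $\cG$ is neutral Zariski locally on $S'$.
\item[\rm(ii)] If $S$ is regular, then $\cG$ is neutral Nisnevich locally on $S$, and Zariski locally outside a closed subset of codimension at least two.
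\end{itemize}
\end{thm}

These results fall short of a full Grothendieck--Serre theorem for homogeneous spaces in two respects. We do not remove the blow-up in (i) for regular $S$ of dimension at least two, and we do not prove Theorem \ref{Homog} for an arbitrary reductive $G$.

\smallskip
\emph{An outline of the proof of Theorem \ref{Main}.} A given object $e\in\cG(K)$ may be ramified, so it must be changed before it can be extended. We only allow twists of $e$ by certain ``elementary'' torsors under maximal tori of $\Aut(e)$. Over a henselian valuation ring finitely many such twists remove the ramification. In case (a) this is shown by reducing $e$ to a finite tame gerbe. Next, elementary twists can be approximated with respect to valuations of rank one, and they can be lifted from residue fields. These two properties give an induction on $\dim R$. It proves Theorem \ref{Precise}, a sharper form of Theorem \ref{Main}.

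Several ingredients are borrowed. Approximation through maximal tori goes back to Harder \cite{Har}; it is used for principal bundles in \cite{Nis,Guo1,Guo2}, and the induction on the rank follows \cite{Guo2}. Flasque tori are due to Colliot-Th\'el\`ene and Sansuc \cite{CTS}. The passage to a finite gerbe adapts the reduction of structure of \cite{CGR}, and Lemma \ref{Tame} is the familiar description of tame objects by loop cocycles (compare \cite{GP,BV}). Sawant \cite{Saw} has proved lifting and approximation theorems for $R$-trivial \emph{elements} of simply connected groups. Propositions \ref{Approx} and \ref{Lift} are statements of the same kind for objects of gerbes.

Section \ref{SecTwists} introduces elementary twists, and Section \ref{SecMoving} shows how to lift and approximate them. The henselian case occupies Section \ref{SecHensel}. The three theorems above are proved in Section \ref{SecFirst}. Section \ref{SecSecond} gives consequences for Azumaya algebras and Tits classes, and shows that connectedness is needed in case (b).

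\section{Elementary twists}\label{SecTwists}

Write $X_*(T)$ for the cocharacter lattice of a torus $T$. A torus is \emph{quasi-trivial} if it is the Weil restriction of $\Gm$ along a finite \'etale cover. A torus $Q$ split by a connected Galois cover with group $\Gamma$ is \emph{flasque} if $H^1(\Gamma',X_*(Q))=0$ for all subgroups $\Gamma'\subset\Gamma$. Both properties are stable under base change. A torus $T$ over a normal domain splits over a finite \'etale cover. Therefore, by \cite[Prop.~1.3]{CTS}, it fits into an exact sequence of tori
\begin{equation}\label{Res}
1\to T\to Q\to P\to 1,\qquad Q\text{ flasque},\quad P\text{ quasi-trivial}.
\end{equation}
For a section $x$ of $P$ we write $\partial x$ for the fibre of $Q$ over $x$. It is a $T$-torsor.

\begin{defn}
Let $T$ be a torus over a field $F$. A class in $H^1(F,T)$ is \emph{elementary} if it equals $\partial x$ for some exact sequence of $F$-tori $1\to T\to Q'\to P'\to1$ with $P'$ quasi-trivial and some $x\in P'(F)$.
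\end{defn}

\begin{lem}\label{Elem}
\begin{itemize}
\item[\rm(i)] For any sequence \eqref{Res} over $F$, the elementary classes form the subgroup $\partial P(F)=\ker[H^1(F,T)\to H^1(F,Q)]$.
\item[\rm(ii)] Field extensions and homomorphisms of tori preserve elementary classes.
\item[\rm(iii)] For any homomorphism $\mu_m\to T$, the image of $H^1(F,\mu_m)$ consists of elementary classes.
\end{itemize}
\end{lem}

\begin{proof}
If $P'=\prod_jR_{L_j/F}\Gm$, then $\Ext^1_F(P',Q)=\bigoplus_jH^1(L_j,X_*(Q))=0$. So $T\to Q$ extends to $Q'\to Q$, and the induced map $P'\to P$ commutes with $\partial$. This gives (i). For (ii), base change or push out the defining sequence. For (iii), push out the Kummer sequence $1\to\mu_m\to\Gm\to\Gm\to1$.
\end{proof}

Let $e$ be an object of a gerbe, $M\to\Aut(e)$ a homomorphism from a commutative group scheme, and $\eta$ an $M$-torsor. We denote the twist of $e$ by $e^\eta$. As $M$ is commutative, it also maps to $\Aut(e^\eta)$, and $(e^\eta)^{\eta'}\cong e^{\eta+\eta'}$. If $M$ is a maximal torus of $\Aut(e)$, then it is a maximal torus of $\Aut(e^\eta)$.

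\begin{defn}
Let $\cG$ be a reductive gerbe over a field $F$ and $e\in\cG(F)$. An \emph{elementary twist} of $e$ is an object isomorphic to $e^\eta$, where $T\subset\Aut(e)$ is a maximal torus and $\eta\in H^1(F,T)$ is elementary. We write $e\sim e'$ if $e'$ is obtained from $e$ by a finite chain of elementary twists.
\end{defn}

The torus may change from one step of a chain to the next. By Lemma \ref{Elem}, $\sim$ is an equivalence relation which is preserved by field extensions.

\begin{lem}\label{Cyclic}
Let $m$ be invertible in $F$, let $\mu_m\to\Aut(e)$ be a homomorphism, and let $\kappa\in H^1(F,\mu_m)$. Then $e^\kappa\sim e$.
\end{lem}

\begin{proof}
Let $M$ be the image of $\mu_m$, and let $Z$ be the identity component of its centralizer in $\Aut(e)$. The group $Z$ is smooth. Over $\overline F$ the group $M$ is generated by one semi-simple element, so it lies in a maximal torus $T_1$ of $\Aut(e)_{\overline F}$. Clearly $T_1\subset Z_{\overline F}$. Choose a maximal $F$-torus $T$ of $Z$. It is conjugate to $T_1$ under $Z(\overline F)$. Hence it is maximal in $\Aut(e)$ and contains $M$. Now apply Lemma \ref{Elem}(iii).
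\end{proof}

\section{Lifting and approximating twists}\label{SecMoving}

Let $H$ be a reductive group scheme and put $\mathfrak h=\Lie(H^\ad)$. For a maximal torus $T\subset H$, write $T^\ad$ for its image in $H^\ad$. Call a section $\varphi$ of $\mathfrak h$ \emph{regular} if, at every geometric point, it lies in some $\Lie(T^\ad)$ and no root of $T^\ad$ vanishes on it. We use the following facts from \cite[Exp.~XIV, \S\S3 and 7]{SGA3}.
\begin{itemize}
\item Regularity is an open condition. A regular section $\varphi$ lies in $\Lie(T_\varphi^\ad)$ for a unique maximal torus $T_\varphi\subset H$.
\item Over an infinite field every maximal torus is of the form $T_\varphi$.
\item Over a finite field $\mathfrak h$ contains a regular element.
\end{itemize}

\begin{prop}\label{Approx}
Let $K_1,\dots,K_n$ be the henselizations of a field $K$ at pairwise inequivalent valuations of rank one. Let $\cG$ be a reductive gerbe over $K$, let $e\in\cG(K)$, and let $e_i\in\cG(K_i)$ satisfy $e_i\sim e_{K_i}$. Then there is $e'\in\cG(K)$ with $e'\sim e$ and $e'_{K_i}\cong e_i$ for all $i$.
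\end{prop}

\begin{proof}
After inserting trivial twists, the $n$ chains have the same length. By induction on this length we may assume that $e_i=(e_{K_i})^{\eta_i}$, where $\eta_i\in H^1(K_i,T_i)$ is elementary and $T_i$ is a maximal torus of $H_{K_i}$, with $H=\Aut(e)$.

The field $K$ is dense in $\prod K_i$. Since $K_i$ is henselian, a smooth morphism of $K_i$-varieties is open on $K_i$-points. The action map
\[
H_{K_i}\times\Lie(T_i^\ad)^{\mathrm{reg}}\to\mathfrak h_{K_i}
\]
is smooth, because a regular element acts invertibly on each root space. So its image on $K_i$-points is open and non-empty. Choose $\varphi\in\mathfrak h$ lying in all these images and set $T=T_\varphi$. Then $T_{K_i}$ is conjugate to $T_i$ by an automorphism of $e_{K_i}$. Transporting $\eta_i$ by this automorphism does not change the isomorphism class of the twist. We may thus assume that $T_i=T_{K_i}$.

Take a sequence \eqref{Res} for $T$ over $K$. By Lemma \ref{Elem}(i) we have $\eta_i=\partial x_i$ with $x_i\in P(K_i)$. The image of $Q(K_i)$ in $P(K_i)$ is open, so $\partial$ is locally constant on $P(K_i)$. As $P$ is open in an affine space, $P(K)$ is dense in $\prod P(K_i)$. Take $x\in P(K)$ close to every $x_i$ and put $e'=e^{\partial x}$.
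\end{proof}

\begin{prop}\label{Lift}
Let $A$ be a normal semi-local domain with fraction field $K$ and with residue fields $k_1,\dots,k_n$ at the maximal ideals. Let $\cG$ be a reductive gerbe over $A$, let $e\in\cG(A)$, and let $e_i\in\cG(k_i)$ satisfy $e_i\sim e_{k_i}$. If $k_i$ is finite, assume that $e_i\cong e_{k_i}$. Then there is $e'\in\cG(A)$ with $e'_K\sim e_K$ and $e'_{k_i}\cong e_i$ for all $i$.
\end{prop}

\begin{proof}
Again it suffices to treat chains of length one. Put $H=\Aut(e)$ and write $e_i=(e_{k_i})^{\eta_i}$, with $\eta_i\in H^1(k_i,T_{\varphi_i})$ elementary and $\varphi_i\in\mathfrak h\otimes k_i$ regular. For finite $k_i$ we take any regular $\varphi_i$ and $\eta_i=0$. Lift the $\varphi_i$ to one element $\varphi\in\mathfrak h$. It is regular at all closed points, hence regular.

Take a sequence \eqref{Res} for $T_\varphi$ over $A$. By Lemma \ref{Elem}(i) we have $\eta_i=\partial x_i$ with $x_i\in P(k_i)$. The group $P(A)$ is the group of units of a finite $A$-algebra, so it maps onto $\prod P(k_i)$. Lift $(x_i)$ to $x\in P(A)$ and put $e'=e^{\partial x}$.
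\end{proof}

\section{Elementary twists and henselian valuation rings}\label{SecHensel}

In this section $V$ is a henselian valuation ring with fraction field $F$ and residue field $k$. We write $V^\sh$ for its strict henselization and $F^\sh$ for the fraction field of $V^\sh$. We put $\Gamma_k=\Gal(F^\sh/F)$, denote the absolute Galois group of $F$ by $\Gamma_F$, and let $I=\ker(\Gamma_F\to\Gamma_k)$ be the inertia group. The fields $F$ and $F^\sh$ have the same value group.

\begin{thm}\label{Hensel}
Let $\cG$ be a reductive gerbe over $V$. Assume that {\rm(a)} $w(\cG)$ is invertible in $V$, or that {\rm(b)} $V$ is a discrete valuation ring and $k$ is perfect. Then for every $e\in\cG(F)$ there is $e_0\in\cG(V)$ with $e\sim(e_0)_F$.
\end{thm}

The proof is given at the end of the section. We first treat tori and finite groups.

\begin{lem}\label{Torus}
Let $T$ be a torus over $V$. The map $H^2(V,T)\to H^2(F,T)$ is injective. Every class in $H^1(F,T)$ is the sum of a class coming from $H^1(V,T)$ and an elementary class.
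\end{lem}

\begin{proof}
We have $H^i(V,T)=H^i(\Gamma_k,T(V^\sh))$. Since $T$ splits over $F^\sh$, Hilbert's Theorem 90 shows that $H^i(\Gamma_k,T(F^\sh))\to H^i(F,T)$ is bijective for $i=1$ and injective for $i=2$.

A finitely generated subgroup $\Delta$ of the value group is free, so it lifts to a subgroup of $F^\times$. It follows that the $\Gamma_k$-module $T(F^\sh)=X_*(T)\otimes(F^\sh)^\times$ is a filtered union of submodules of the form
\[
T(V^\sh)\oplus\bigl(X_*(T)\otimes\Delta\bigr).
\]
This proves the injectivity. It also shows that a class in $H^1(F,T)$ is the sum of a class from $H^1(V,T)$ and a class from $H^1(\Gamma_k,X_*(T)\otimes\Delta)$, for some $\Delta$. Take a sequence \eqref{Res} over $V$. As $H^1(\Gamma_k,X_*(Q)\otimes\Delta)=0$, the second summand dies in $H^1(F,Q)$. So it is elementary.
\end{proof}

\begin{lem}\label{Tame}
Let $\cS$ be a gerbe over $V$ whose automorphism groups are finite \'etale of order invertible in $V$, and let $s\in\cS(F)$. Then there are an object $s_0\in\cS(V)$, integers $m_1,\dots,m_r$ invertible in $V$, a homomorphism $\prod\mu_{m_i}\to\Aut(s_0)$ and a class $\kappa\in H^1(F,\prod\mu_{m_i})$ such that $s\cong((s_0)_F)^\kappa$.
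\end{lem}

\begin{proof}
Choose an object of $\cS$ over $V^\sh$, with automorphism group $\Sigma$. Its semi-linear automorphisms form an extension of profinite groups
\begin{equation}\label{Ext}
1\to\Sigma\to\Pi\to\Gamma_k\to1 .
\end{equation}
By Galois descent, objects over $V$ are given by continuous sections of \eqref{Ext}, and objects over $F$ are given by continuous homomorphisms $\Gamma_F\to\Pi$ over $\Gamma_k$. Let $h$ be the homomorphism giving $s$, and let $F'$ be the fixed field of $\ker(h|_I)$. Then $h$ factors through $\Gal(F'/F)$.

The degree of $F'/F^\sh$ divides $|\Sigma|$, so this extension is tame. Its degree therefore equals the order of the quotient of the two value groups. Write this quotient as $\bigoplus\ZZ/m_i$, and choose $y_i\in F'$ whose values give the generators. Every unit of the valuation ring of $F'$ is an $m_i$-th power, so we can arrange that $y_i^{m_i}\in F$. Then $F'=F^\sh(y_1,\dots,y_r)$. The field $F_1=F(y_1,\dots,y_r)$ has degree at most $\prod m_i$ over $F$, so it is linearly disjoint from $F^\sh$. Thus
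\[
\Gal(F'/F)=\Lambda\rtimes\Gamma_k,\qquad\Lambda=\prod\mu_{m_i}(F^\sh),\quad\Gamma_k=\Gal(F'/F_1).
\]
The $\Lambda$-component of an element $\gamma$ is the Kummer cocycle $\kappa(\gamma)=(\gamma(y_i)/y_i)_i$.

The restriction $h_0=h|_{\Gamma_k}$ defines an object $s_0\in\cS(V)$. The restriction $\rho=h|_\Lambda$ is $\Gamma_k$-equivariant, so it defines a homomorphism $\prod\mu_{m_i}\to\Aut(s_0)$. If $\bar\gamma$ is the image of $\gamma$ in $\Gamma_k$, then $h(\gamma)=\rho(\kappa(\gamma))\,h_0(\bar\gamma)$. This says that $s$ is the twist of $(s_0)_F$ by $\kappa$.
\end{proof}

We now attach two auxiliary gerbes to a reductive gerbe $\cG$ over $V$. Put $w=w(\cG)$.

Let $\cN$ be the stack of pairs $(e,T)$, where $e$ is an object of $\cG$ and $T$ is a maximal torus of $H=\Aut(e)$. Maximal tori exist and are conjugate \'etale locally, so $\cN$ is a gerbe over $V$. The automorphism group of $(e,T)$ is the normalizer of $T$. Dividing the sheaves of isomorphisms by $T$ and stackifying, we obtain a gerbe $\cW$ over $V$ whose automorphism groups are the Weyl groups.

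Since $T$ acts trivially on itself, the tori $T$ and $T^\der=T\cap H^\der$ descend to tori $\cT$ and $\cT^\der$ over $\cW$. The morphism $\cN\to\cW$ is a gerbe banded by $\cT$. Denote its class in \'etale cohomology by
\[
c\in H^2(\cW,\cT).
\]
Inner automorphisms act trivially on the radical of $H$ and on $H/H^\der$, so these groups descend to tori $C$ and $D$ over $V$. We have $\cT/\cT^\der=D_\cW$. The order of the centre of a semi-simple group divides the order of its Weyl group. Hence the isogenies $C\times T^\der\to T$ and $T^\der\to T^\ad$ have kernels killed by $w$.

\begin{lem}\label{Torsion}
Let $(e,T)\in\cN(F)$.
\begin{itemize}
\item[\rm(i)] The class $c$ is killed by $w^3$.
\item[\rm(ii)] Every class in $H^1(F,T)$ is the sum of a class killed by a power of $w$ and a class coming from $H^1(F,C)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Dividing $\cG$ by the derived subgroups gives a gerbe over $V$ banded by $D$. It is neutral over $F$, because $e$ maps to it. By Lemma \ref{Torus} its class in $H^2(V,D)$ vanishes. The image of $c$ in $H^2(\cW,D)$ is the pull-back of that class. So $c$ comes from $H^2(\cW,\cT^\der)$.

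Let $\pi:\cW\to\Spec V$ be the projection. The stalks of $R^i\pi_*\cT^\der$ have the form $H^i(W,T_1(B))$, where $B$ is a strictly henselian ring, $T_1$ is a maximal torus of a semi-simple $B$-group, and $W$ is its Weyl group. For $i>0$ they are killed by $w$. This is also true for $i=0$. Indeed, $X_*(T_1)^W=0$, so the endomorphism $\sum_{\sigma\in W}\sigma$ of $T_1$ is zero, while it acts on invariants as multiplication by $w$. By the Leray spectral sequence, $w^3$ kills $H^2(\cW,\cT^\der)$.

(ii) We have $T^\ad=\prod_jR_{L_j/F}T_j$, where $T_j$ is a maximal torus of an absolutely simple group with root system $\Phi_j$. The Galois group of the splitting field of $T_j$ embeds in $\Aut(\Phi_j)$, and every prime dividing $|\Aut(\Phi_j)|$ divides $w$. So a power of $w$ kills $H^1(F,T^\ad)$. The two isogenies above induce isomorphisms on $H^1(F,-)\otimes\ZZ[1/w]$. Hence so does $C\to T$. As all these cohomology groups are torsion, the assertion follows.
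\end{proof}

\begin{proof}[Proof of Theorem \ref{Hensel} in case {\rm(a)}]
Choose any maximal torus $T\subset\Aut(e)$, and let $u\in\cW(F)$ be the image of $(e,T)$. Then $u^*\cT=T$ and $u^*c=0$.

Put $n=w^3$. It is invertible in $V$. By Lemma \ref{Torsion}(i) and the Kummer sequence of $\cT$, the class $c$ comes from a class $c_n\in H^2(\cW,\cT[n])$. For a power $N$ of $w$ divisible by $n$, let $c_N$ be its image in $H^2(\cW,\cT[N])$, and let $\cS_N\to\cW$ be a gerbe with class $c_N$. Since $c_N$ maps to $c$, there is a morphism $\cS_N\to\cN$ over $\cW$ compatible with the inclusion $\cT[N]\subset\cT$. As a gerbe over $V$, the stack $\cS_N$ satisfies the hypothesis of Lemma \ref{Tame}.

The class $u^*c_n$ dies in $H^2(F,T)$, so it is the Kummer boundary of some $\xi\in H^1(F,T)$. Replacing $\xi$ by its $w$-primary component, we may assume that a power of $w$ kills $\xi$. The class $u^*c_N$ is the Kummer boundary of $(N/n)\xi$, so it vanishes for large $N$. The group $H^1(F,T)$ has finite exponent. We can therefore fix $N$ such that $u^*c_N=0$ and $N$ kills the $w$-primary part of $H^1(F,T)$.

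Choose an object $s'\in\cS_N(F)$ lying over $u$. Then $(e,T)$ is the twist of the image of $s'$ by some $\eta\in H^1(F,T)$. By Lemma \ref{Torsion}(ii) and the choice of $N$, the class $\eta$ is the sum of the images of classes $\eta'\in H^1(F,T[N])$ and $\theta\in H^1(F,C)$. Put $s=(s')^{\eta'}$, and let $f\in\cG(F)$ be the image of $s$. Then $e\cong f^\theta$.

Apply Lemma \ref{Tame} to $s$, and let $f_0\in\cG(V)$ be the image of $s_0$. Then $f$ is the twist of $(f_0)_F$ by a class $\kappa=(\kappa_1,\dots,\kappa_r)$ in $\prod H^1(F,\mu_{m_i})$. The group $\prod\mu_{m_i}$ is commutative, so we may twist by $\kappa_1,\dots,\kappa_r$ one after another. By Lemma \ref{Cyclic}, $f\sim(f_0)_F$.

Finally, Lemma \ref{Torus} gives $\theta=(\theta_0)_F+\theta_1$ with $\theta_0\in H^1(V,C)$ and $\theta_1$ elementary. The torus $C$ lies in every maximal torus, so $e\sim f^{\theta_0}$ by Lemma \ref{Elem}(ii). Since $C$ is central, twisting by $\theta_0$ is a self-equivalence of $\cG$ over $V$, and it preserves the relation $\sim$. Thus $e\sim(f_0^{\theta_0})_F$, and we take $e_0=f_0^{\theta_0}$.
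\end{proof}

\begin{proof}[Proof of Theorem \ref{Hensel} in case {\rm(b)}]
The residue field of $V^\sh$ is algebraically closed, so all finite extensions of $F^\sh$ have trivial Brauer group. Over such a field, torsors under connected reductive groups are trivial, by the theorem of Steinberg and Borel--Springer \cite[8.6]{BS}. The gerbe $\cG$ has an object over $V^\sh$, and its automorphism group is split. This object becomes isomorphic to $e$ over $F^\sh$. So $\Aut(e)$ splits over $F^\sh$.

By \cite[Cor.~5.1.12]{BT}, the group $\Aut(e)$ contains an $F$-torus $T$ which becomes a maximal split torus over $F^\sh$. Thus $T$ is a maximal torus, and $I$ acts trivially on $X_*(T)$.

Let $u\in\cW(F)$ be the image of $(e,T)$. Describe $u$ by a homomorphism $h:\Gamma_F\to\Pi$, using the extension \eqref{Ext} for $\cW$; this description needs no hypothesis on the order of $\Sigma$. The group $I$ acts on $X_*(T)$ through $h(I)\subset W$, and $W$ acts faithfully. Hence $h(I)=1$, and $u$ extends to $u_0\in\cW(V)$.

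The gerbe $u_0^*\cN$ over $V$ is banded by the torus $u_0^*\cT$, and $(e,T)$ is an object of it over $F$. By Lemma \ref{Torus} it has an object over $V$. Over $F$ the two objects differ by a class in $H^1(F,T)$. By the same lemma, after twisting the second object by a torsor over $V$, they differ by an elementary class. The image of the resulting object in $\cG(V)$ is the required $e_0$.
\end{proof}

\section{First application of elementary twists}\label{SecFirst}

Theorem \ref{Main} is contained in the following statement.

\begin{thm}\label{Precise}
Let $R$, $K$ and $\cG$ be as in Theorem \ref{Main}, and assume {\rm(a)} or {\rm(b)}. For every $e\in\cG(K)$ there is $e_0\in\cG(R)$ with $e\sim(e_0)_K$.
\end{thm}

\begin{proof}
There is nothing to prove if $R=K$.

\emph{Step 1: dimension one.} Let $V_1,\dots,V_n$ be the local rings of $R$ at the maximal ideals. They are pairwise distinct valuation rings of rank one. Let $V_i^h$ be the henselization of $V_i$, with fraction field $K_i=K\otimes_{V_i}V_i^h$. Theorem \ref{Hensel} gives $e_i\in\cG(V_i^h)$ with $(e_i)_{K_i}\sim e_{K_i}$. Proposition \ref{Approx} then gives $e'\sim e$ and isomorphisms $e'_{K_i}\cong(e_i)_{K_i}$.

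As $\cG$ is of finite presentation, $e_i$ and the $i$-th isomorphism are defined on an \'etale $V_i$-scheme $U_i$ whose closed fibre maps isomorphically to the closed point of $\Spec V_i$. The complement of this point is $\Spec K$. So $U_i$ and $\Spec K$ form an elementary distinguished square over $\Spec V_i$, and $e'$ extends to $V_i$ by \'etale descent. The schemes $\Spec V_i$ form an open cover of $\Spec R$ with pairwise intersections $\Spec K$. Hence $e'$ extends to $R$. This settles case (b), and from now on we assume (a).

\emph{Step 2: finite dimension.} We use induction on $\dim R$. Each maximal ideal of $R$ contains exactly one prime of height one. Let $\mathfrak p_1,\dots,\mathfrak p_n$ be these primes, $k_1,\dots,k_n$ their residue fields, and $A$ the semi-localization of $R$ at them. If a maximal ideal $\mathfrak m$ contains $\mathfrak p_i$, then the valuation ring $R_{\mathfrak m}$ is the preimage of $R_{\mathfrak m}/\mathfrak p_iR_{\mathfrak m}\subset k_i$ in $R_{\mathfrak p_i}$. Since $R=\bigcap R_{\mathfrak m}$, we get
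\begin{equation}\label{Milnor}
R=A\times_{\prod k_i}\prod R/\mathfrak p_i ,
\end{equation}
and the map $A\to\prod k_i$ is surjective.

By Step 1 there is $f\in\cG(A)$ with $f_K\sim e$. Each $R/\mathfrak p_i$ is a semi-local Pr\"ufer domain of smaller dimension in which $w(\cG)$ is invertible. By induction there are $g_i\in\cG(R/\mathfrak p_i)$ with $(g_i)_{k_i}\sim f_{k_i}$. If $k_i$ is finite, then $R/\mathfrak p_i=k_i$ and we take $g_i=f_{k_i}$. Proposition \ref{Lift} yields $f'\in\cG(A)$ with $f'_K\sim e$ and $f'_{k_i}\cong(g_i)_{k_i}$ for all $i$.

An algebraic stack with quasi-separated diagonal takes a fibre product of rings, in which one of the two maps is surjective, to the $2$-fibre product of groupoids; see \cite[Thm.~4.2, Lemma~4.5]{AHHLR} and \cite[\S3]{Liu}. Applied to \eqref{Milnor}, this glues $f'$ and the $g_i$ to an object $e_0\in\cG(R)$. Its generic fibre is $f'_K\sim e$.

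\emph{Step 3: the general case.} Let $K_0$ run over the finitely generated subfields of $K$. The ring $R_0=R\cap K_0$ is the intersection of the finitely many valuation rings $R_{\mathfrak m}\cap K_0$, which have finite rank. So $R_0$ is a semi-local Pr\"ufer domain of finite dimension with fraction field $K_0$, and $w(\cG)$ is invertible in it. The ring $R$ is the filtered union of the rings $R_0$. For large $K_0$ the gerbe $\cG$ descends to a reductive gerbe over $R_0$, and $e$ descends to an object over $K_0$. Apply Step 2 and extend scalars.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Homog}]
A $K$-point of $X$ gives an object of $[X/G]$ over $K$. By Theorem \ref{Main} there is an object over $R$, that is, a $G$-torsor $E$ over $R$ with an equivariant map $E\to X$. Torsors under the listed groups are trivial over semi-local rings. So $E$ has a section, and hence so does $X$.
\end{proof}

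\begin{proof}[Proof of Theorem \ref{Blowup}]
(i) Let $\mathfrak Z$ be the Riemann--Zariski space of valuation rings of the function field of $S$, each equipped with a centre on $S$. It is quasi-compact, and it maps continuously onto every blow-up of $S$ in a non-zero ideal. Each $V\in\mathfrak Z$ is the filtered union of the local rings of its centres on these blow-ups.

By Theorem \ref{Main}, $\cG$ is neutral over $V$. So it is neutral over an open neighbourhood $U_V$ of the centre of $V$ on some blow-up $S_V$. The preimages of finitely many of the $U_V$ cover $\mathfrak Z$. Let $S'$ be the blow-up of $S$ in the product of the corresponding ideals. The preimages of the same $U_V$ cover $S'$, and $\cG$ is neutral on each of them.

(ii) Let $s\in S$. A regular system of parameters of $\mathcal O_{S,s}$ defines a valuation ring of the function field which dominates $\mathcal O_{S,s}$ and has the same residue field. By Theorem \ref{Main}, $\cG$ has an object over this ring, hence over the residue field of $s$. Since $\cG$ is smooth, this object lifts to the henselization of $\mathcal O_{S,s}$. Finally, the set of points having a Zariski neighbourhood on which $\cG$ is neutral is open. By Theorem \ref{Main} it contains all points of codimension at most one.
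\end{proof}

\section{Second application of elementary twists}\label{SecSecond}

In the two corollaries below, $R$ is a semi-local Pr\"ufer domain with fraction field $K$.

\begin{cor}
Let $A$ be an Azumaya $R$-algebra and let $d_1,\dots,d_n$ be positive integers. Assume that $d_1!\cdots d_n!$ is invertible in $R$, or that $R$ satisfies {\rm(b)}. Suppose that $A_K$ is Brauer equivalent to a tensor product of central simple $K$-algebras of degrees $d_1,\dots,d_n$. Then $A$ is Brauer equivalent to a tensor product of Azumaya $R$-algebras of degrees $d_1,\dots,d_n$.
\end{cor}

The given factors over $K$ may all be ramified. For example, if $2\in R^\times$, the least number of quaternion algebras needed to represent a class of $\mathrm{Br}(R)$ is the same over $R$ and over $K$.

\begin{proof}
Consider the stack of tuples $(A_1,\dots,A_n,M)$, where $A_i$ is an Azumaya algebra of degree $d_i$ and $M$ is an invertible $(A_1\otimes\dots\otimes A_n,A)$-bimodule. \'Etale locally such tuples exist, and any two are isomorphic. The automorphism group of a tuple is an extension of $\prod\Aut(A_i)$ by $\Gm$. It is reductive, with Weyl group of order $d_1!\cdots d_n!$. Apply Theorem \ref{Main}.
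\end{proof}

\begin{cor}
Let $H$ be a semi-simple $R$-group scheme with centre $Z$, and let $\alpha\in H^2_{\mathrm{fppf}}(R,Z)$. Assume that the order of the Weyl group of $H$ is invertible in $R$, or that $R$ satisfies {\rm(b)}. If $\alpha_K$ is the boundary of an $H^\ad$-torsor over $K$, then $\alpha$ is the boundary of an $H^\ad$-torsor over $R$.
\end{cor}

For $H$ quasi-split and simply connected, this says that if the Tits class of an inner form of $H_K$ extends to $R$, then some inner form with the same Tits class has good reduction.

\begin{proof}
Let $\mathcal Z$ be a gerbe banded by $Z$ with class $\alpha$. Let $\cG$ be the stack of morphisms $\mathcal Z\to BH$ which induce the inclusion $Z\subset H$ on automorphism groups. Locally it is $BH$, so it is a reductive gerbe. An object of $\cG$ amounts to an $H^\ad$-torsor $E$ together with an equivalence of $Z$-gerbes between $\mathcal Z$ and the gerbe of lifts of $E$ to $H$. Thus $\cG$ is neutral exactly when $\alpha$ is a boundary. Apply Theorem \ref{Main}.
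\end{proof}

\begin{rem}
In case (b) of Theorem \ref{Main} the automorphism groups must be connected. This follows from Wang's example \cite{Wang}. Let $K=\mathbb Q(\sqrt3)$, let $v$ be its place over $2$, and let $R\subset K$ be the valuation ring of $v$. The localization sequence reads
\[
H^1(K,\ZZ/8)\to H^1(K_v,\ZZ/8)/H^1_{\mathrm{nr}}\to H^2(R,\ZZ/8)\to H^2(K,\ZZ/8).
\]
View the elements of $H^1(K_v,\ZZ/8)$ as characters of $K_v^\times$, and consider the map $\chi\mapsto\chi(16)$. It vanishes on unramified characters, since $v(16)=8$. The number $16$ is an eighth power in a field of characteristic zero exactly when one of $2,-2,-1$ is a square there. This is so in every completion of $K$ other than $K_v=\mathbb Q_2(\sqrt3)$, and it is not so in $K_v$. Hence our map is non-zero, and by the reciprocity law it vanishes on global characters. The first arrow is therefore not surjective. So there is a gerbe banded by $\ZZ/8$ which is neutral over $K$ but not over $R$.
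\end{rem}

\end{document}
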